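\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Simultaneous non-vanishing of many $L$-functions]
{Simultaneous non-vanishing of arbitrarily many twisted $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given Dirichlet characters $\psi_1,\dots,\psi_r$, one expects infinitely many
characters $\chi$ for which all the values $L(\frac12,\chi\psi_j)$ are non-zero.
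This has been known only for small $r$. We prove it unconditionally for every
$r$ and almost all tuples. Among the $r$-tuples drawn from any set of $N$
primitive characters there are $O_\kappa(\kappa^rN^{r-1})$ exceptions, for any
$\kappa>3$. Each of the other tuples admits a positive proportion of the
$\chi$ (mod $q$) for infinitely many primes $q$. We also treat tuples of Maass
forms, and tuples of up to $\frac16\log q$ characters (mod $q$).
\end{abstract}
\maketitle

\section{Introduction \& Statement of the Main Results}

A basic question about central values is whether finitely many given
$L$-functions can be made non-zero by one and the same twist. In the simplest
case we are given primitive Dirichlet characters $\psi_1,\dots,\psi_r$, and we
ask for infinitely many $\chi$ such that
\begin{equation}\label{problem}
L(\half,\chi\psi_1)L(\half,\chi\psi_2)\cdots L(\half,\chi\psi_r)\neq0 .
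\end{equation}
This is the Eisenstein case of the problem of finding non-vanishing twists of an
$L$-function of degree $r$. For cusp forms, that problem has been solved in
degrees $2$, $3$ and $4$ by Rohrlich \cite{R}, Luo \cite{L}, and
Radziwi\l\l{} and Yang \cite{RY}.

For one $L$-function, Iwaniec and Sarnak \cite{IS} proved that
$L(\half,\chi)\ne0$ for at least $\frac13-o(1)$ of the primitive characters
(mod $q$). Khan, Mili\'cevi\'c and Ngo \cite{KMN} obtained $\frac5{13}$ for
prime $q$. Zacharias \cite{Z} found a positive proportion of common
non-vanishing twists for three Dirichlet $L$-functions. Bui, Florea and
Milinovich \cite{BFM} treated four, with a positive proportion on the
Generalized Riemann Hypothesis. Two cusp forms can be handled by the second
moment estimates of \cite{KMS,BFKMMS}. For real $\psi_j$ one may also use
quadratic twists, where Soundararajan \cite{S} has the proportion $\frac78$,
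and add up the exceptional sets.

All of these approaches stop at a small value of $r$. The product in
\eqref{problem} has conductor about $q^r$, so its moments soon pass out of
reach. Adding up exceptional sets needs a proportion greater than $1-1/r$ for
each factor, and for large $r$ this is not known even on the Generalized
Riemann Hypothesis.

We show that, for every $r$, almost all tuples have common non-vanishing
twists. For an odd prime $q$, let $\G_q$ be the group of even characters
(mod $q$). Let $\Delta_q(\psi_1,\dots,\psi_r)$ be the proportion of
$\chi\in\G_q$ which satisfy \eqref{problem}. We call a tuple \emph{compatible}
if $\limsup_{q\to\infty}\Delta_q>0$.

\begin{theorem}\label{th1}
Let $\kappa>3$. There is a constant $C=C(\kappa)$ with the following property.
Let $S$ be any set of $N$ primitive Dirichlet characters, and let $q$ be a prime
which is large in terms of $S$ and $\kappa$. Then, for all $r\ge1$ and
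$\beta\ge0$,
\begin{equation}\label{main}
\#\big\{(\psi_1,\dots,\psi_r)\in S^r:\ \Delta_q(\psi_1,\dots,\psi_r)\le\beta\big\}
\ \le\ C\kappa^r\Big(\beta+\frac1N\Big)N^r .
\end{equation}
In particular, all but at most $2C\kappa^rN^{r-1}$ of the tuples in $S^r$ are
compatible.
\end{theorem}

For example, among the $r$-tuples of primitive characters of conductor at most
$D$, the proportion for which \eqref{problem} has only finitely many solutions
is $O(\kappa^rD^{-2})$.

The proportion $\frac13$ for each separate factor implies, by convexity, that
the mean of $\Delta_q$ over $S^r$ is at least $3^{-r}-o(1)$. That argument
produces common twists only for an exponentially small proportion of the tuples.
Theorem \ref{th1} produces them for almost all tuples, as long as
$r\le(1-\varepsilon)\log N/\log3$. It does not locate the exceptions, and
the problem for one prescribed tuple of large length remains open.

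The method is not restricted to degree one. By a \emph{Maass form} we mean an
even, normalized Hecke--Maass cusp form for $\mathrm{SL}_2(\mathbb Z)$. We
define $\Delta_q$ and compatibility as before, with the factors
$L(\half,f_j\otimes\chi)$.

\begin{theorem}\label{th2}
There are absolute constants $\kappa$ and $C$ for which the conclusions of
Theorem \ref{th1} hold for every set $S$ of $N$ Maass forms.
\end{theorem}

Our next result says that a set of twists of positive density, however it is
chosen, can annihilate only boundedly many of these $L$-functions.

\begin{theorem}\label{th3}
For each odd prime $q$ let $B_q\subset\G_q$, and suppose that
$\limsup|B_q|/|\G_q|=\beta>0$. Then at most $2(1-\beta)/\beta$ primitive
characters $\psi$ satisfy
\[
\#\{\chi\in B_q:\ L(\half,\chi\psi)\neq0\}=o(q)\qquad(q\to\infty).
\]
The number of Maass forms with the corresponding property is $O(1/\beta)$.
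\end{theorem}

\begin{corollary}\label{cor}
A compatible tuple remains compatible when we append any primitive character or
Maass form outside a finite set. Moreover, there is an infinite sequence of
distinct primitive characters $\psi_1,\psi_2,\dots$ such that
$L(\half,\psi_i\overline{\psi}_j)\ne0$ for all $i\ne j$.
\end{corollary}

Finally, if the $\psi_j$ are themselves characters (mod $q$), then $r$ may grow
with $q$.

\begin{theorem}\label{th4}
Let $q$ be a large prime and let $1\le r\le\frac16\log q$. Then
$\Delta_q(\psi_1,\dots,\psi_r)>q^{-1/3}$ for all but a proportion
$O(q^{-1/500})$ of the tuples in $\G_q^{\,r}$.
\end{theorem}

If $L(\half,\chi)\neq0$ for a proportion $a$ of the $\chi\in\G_q$, then a random
$r$-tuple has on average $|\G_q|a^r$ common non-vanishing twists. Hence any
version of Theorem \ref{th4} with $r/\log q\to\infty$ would imply that almost
all the values $L(\half,\chi)$ are non-zero.

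\subsection{Notation \& Conventions}
The letter $q$ denotes a prime tending to infinity, and $\LL=\log q$. We write
$\Prob$ and $\E$ for probability and expectation when $\chi$ is uniform in
$\G_q$. We write $\E^*$ when the term with $\chi$ principal is replaced by zero.
Thus, for $(k\ell,q)=1$,
\begin{equation}\label{orth}
\E\,\chi(k)\overline\chi(\ell)=\one_{k\equiv\pm\ell\ (\mathrm{mod}\ q)},\qquad
\E^*\chi(k)\overline\chi(\ell)=\one_{k\equiv\pm\ell\ (\mathrm{mod}\ q)}-\frac2{q-1}.
\end{equation}
The symbol $\pi$ in a subscript or a twist stands for a fixed primitive
character, of degree $d=1$, or a fixed Maass form, of degree $d=2$. We put
$L(s,\pi\otimes\chi)=\sum\lambda_\pi(n)\chi(n)n^{-s}$, and we let $\mu_\pi$ be
the Dirichlet inverse of $\lambda_\pi$. The Kim--Sarnak bound \cite{K} gives
$\lambda_\pi(n),\mu_\pi(n)\ll n^{1/8}$. In \S\S2--5, implied constants may
depend on the fixed characters and forms, on $\varepsilon$, and on the weight
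$w$ below.

\section{The Mixed Mollified Moments of $L(\frac12,\pi\otimes\chi)$}

Fix $0<\delta<\vartheta$ and put $y=q^\vartheta$. Let $w:\mathbb R\to[0,1]$ be
smooth and compactly supported, with $w=1$ on $[0,\delta]$ and $w=0$ on
$[\vartheta,\infty)$. With $w_a=w(\log a/\LL)$, define
\[
X_\pi=X_\pi(\chi)=L(\half,\pi\otimes\chi)\sum_{a\le y}
\frac{\mu_\pi(a)w_a\chi(a)}{\sqrt a},
\qquad I=\int_0^\infty w'(t)^2\,dt .
\]
Weights which are constant on an initial range go back to Barban and Vehov
\cite{BV}. By approximating a linear function on $[\delta,\vartheta]$, we can
bring $I$ as close as we wish to $1/(\vartheta-\delta)$.

Throughout, we assume that $\vartheta<\frac12$ when $d=1$, and that $\vartheta$
is smaller than a suitable absolute constant when $d=2$. The arithmetic that we
need is contained in two propositions.

\begin{proposition}\label{prop1}
We have $\E X_\pi=1+o(1)$. If $\pi=\psi$ is a character then, uniformly for
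$1\le\ell<q/2$,
\begin{equation}\label{coef}
\E\,X_\psi(\chi)\overline\chi(\ell)=\frac{\psi(\ell)}{\sqrt\ell}
\sum_{a\mid\ell}\mu(a)w_a+O\big(q^{\varepsilon}(y/q)^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop2}
If $\pi$ and $\pi'$ both have degree $d$, then
\[
\E\,X_\pi\overline{X_{\pi'}}=1+dI\cdot\one_{\pi=\pi'}+o(1).
\]
\end{proposition}

Both are proved by the established techniques of \cite{IS} and \cite{BFKMMS}.
Together they say that the variables $X_\pi-1$ are asymptotically orthogonal,
with a variance $dI$ which does not depend on $\pi$.

This is enough for our purpose. We cannot evaluate
$\E X_{\pi_1}\cdots X_{\pi_r}$ for a given tuple. After a truncation, however,
the variance of this moment over the tuples can be bounded in terms of pair
correlations alone. We do this in \S6.

\section{Proof of Proposition \ref{prop1}}

Let $\psi$ have conductor $D$ and put $k=qD$. Expressing the $L$-function in
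terms of the Hurwitz zeta-function, we have for every $\chi\in\G_q$
\[
L(\half,\chi\psi)=\sum_{m\le k}\chi\psi(m)
\Big(\frac1{\sqrt m}+\frac{\zeta(\frac12,1+m/k)}{\sqrt k}\Big).
\]
Multiply by the mollifier and by $\overline\chi(\ell)$, and average. By
\eqref{orth}, only the terms with $ma\equiv\pm\ell$ (mod $q$) survive. For each
$a$ there are $2D$ such $m$. As $\zeta(\frac12,x)$ is bounded for $1\le x\le2$,
the second term in the bracket contributes $O((y/q)^{1/2})$.

In the first term, the pairs with $ma=\ell$ give the main term of \eqref{coef}.
Every other value of $ma$ lies in $(q/2,qDy]$, and there are $O(1)$ such values
in any interval of length $q$. By the divisor bound they contribute
\[
\ll q^\varepsilon\sum_{j\le Dy+1}(jq)^{-1/2}\ll q^\varepsilon(y/q)^{1/2}.
\]
This proves \eqref{coef}, and the case $\ell=1$ gives $\E X_\psi=1+o(1)$.

Now let $f$ be a Maass form. The principal character contributes $O(y/q)$ to
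$\E X_f$. For the other $\chi\in\G_q$, the approximate functional equation
\cite[Theorem 5.3]{IK} gives
\[
L(\half,f\otimes\chi)=\sum_n\frac{\lambda_f(n)\chi(n)}{\sqrt n}
V\Big(\frac n{q^{5/4}}\Big)
+\frac{\tau(\chi)^2}{q}\sum_n\frac{\lambda_f(n)\overline\chi(n)}{\sqrt n}
V\Big(\frac n{q^{3/4}}\Big).
\]
Here $\tau(\chi)$ is the Gauss sum, and $V$ is bounded, tends to $1$ at $0$, and
decays rapidly at infinity. After we mollify and average the first sum, the term
$n=a=1$ gives $1+o(1)$. Everything else in that sum is
$\ll q^{-1+\varepsilon}(q^{5/4}y)^{5/8}$, by \eqref{orth}.

For the second sum, opening the Gauss sums shows that
$\E^*\tau(\chi)^2\chi(a)\overline\chi(n)$ is a sum of two Kloosterman sums, up
to $O(1/q)$. By Weil's bound it is $O(q^{1/2})$. Hence the second sum
contributes $\ll q^{-1/2+\varepsilon}(q^{3/4}y)^{5/8}$. Both errors tend to zero
if $\vartheta<\frac1{20}$, and the proposition follows.

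\section{Four Preliminary Lemmas}

The first lemma disposes of the off-diagonal terms in degree one.

\begin{lemma}\label{off}
For $K\ge1$,
\[
\sum_{\substack{k\ell\le K,\ k\ne\ell\\ k\equiv\pm\ell\ (\mathrm{mod}\ q)}}
\frac1{\sqrt{k\ell}}\ \ll\ \frac{K^{1/2}\log 2K}{q}.
\]
\end{lemma}
\begin{proof}
By symmetry we may take $k>\ell$. Then $k\mp\ell=jq$ with $j\ge1$, and
$k>jq/2$. For a given $\ell$, the sum of $k^{-1/2}$ is therefore
\[
\ll\sum_{j\le2K/(\ell q)}(jq)^{-1/2}\ll q^{-1}(K/\ell)^{1/2}.
\]
Now multiply by $\ell^{-1/2}$ and sum over $\ell$.
\end{proof}

By a \emph{cutoff} we mean a function, independent of $q$, of the form
\begin{equation}\label{W}
W(x)=\frac1{2\pi i}\int_{(1)}\gamma(s)x^{-s}\frac{ds}s,
\end{equation}
where $\gamma$ is holomorphic and rapidly decaying in $-\frac14\le\re s\le1$,
and $\gamma(0)=1$.

\begin{lemma}\label{afe}
Let $\psi,\psi'$ be primitive, of conductors $D,D'<q$, and put
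$Q=q\sqrt{DD'}/\pi$. There are a cutoff $W$ with $W(x)\ll_A(1+x)^{-A}$, and a
number $\omega$ with $|\omega|=1$, such that for all non-principal $\chi\in\G_q$
\begin{align*}
L(\half,\chi\psi)\overline{L(\half,\chi\psi')}
={}&\sum_{m,n}\frac{\chi\psi(m)\,\overline{\chi\psi'}(n)}{\sqrt{mn}}
W\Big(\frac{mn}Q\Big)\\
&+\omega\,\chi(D)\overline\chi(D')\sum_{m,n}
\frac{\overline{\chi\psi}(m)\,\chi\psi'(n)}{\sqrt{mn}}W\Big(\frac{mn}Q\Big).
\end{align*}
If $\psi=\psi'$ then $\omega=1$.
\end{lemma}
\begin{proof}
Apply \cite[Theorem 5.3]{IK} to $L(s,\chi\psi)L(s,\overline{\chi\psi'})$. Since
$\chi$ is even, the gamma factors do not depend on $\chi$. The identity
$\tau(\chi\psi)=\chi(D)\psi(q)\tau(\chi)\tau(\psi)$ shows that the root number is
$\omega\chi(D)\overline\chi(D')$, with
$\omega=\psi(q)\overline{\psi'}(q)\epsilon_\psi\overline{\epsilon_{\psi'}}$.
Here $\epsilon_\psi$ is the root number of $\psi$.
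\end{proof}

In degree two the off-diagonal terms are much harder, and we quote the twisted
second moment of Blomer, Fouvry, Kowalski, Michel, Mili\'cevi\'c and Sawin.

\begin{lemma}\label{gl2}
There are absolute constants $c_1,c_2>0$ with the following property. For any
Maass forms $f,g$ there is a cutoff $W$ such that, for $1\le a,b\le q^{1/4}$,
\begin{align*}
\E^*L(\half,f\otimes\chi)&\overline{L(\half,g\otimes\chi)}\chi(a)\overline\chi(b)\\
&=\Big(\sum_{ma=nb}+\sum_{na=mb}\Big)\frac{\lambda_f(m)\lambda_g(n)}{\sqrt{mn}}
W\Big(\frac{mn}{q^2}\Big)+O\big((ab)^{c_1}q^{-c_2}\big).
\end{align*}
\end{lemma}
\begin{proof}
For coprime $a,b$ this is \cite[Theorem 5.1]{BFKMMS}, taken at the central point
for even characters and even forms of level one. The left side and the main term
depend only on $a/b$, so the general case follows.
\end{proof}

The last lemma evaluates all of our diagonal terms. It uses the rescaled Fourier
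integrals familiar from \cite[Appendix D]{GT}. Put
$\widehat w(z)=\int_{\mathbb R}w(t)e^{tz}\,dt$. This function decays rapidly on
vertical lines, and
\begin{equation}\label{inv}
w(t)=\frac1{2\pi i}\int_{(1)}\widehat w(z)e^{-tz}\,dz .
\end{equation}

In the lemma, each $L_j$ is a fixed Dirichlet $L$-function, possibly
imprimitive, or a Rankin--Selberg $L$-function $L(s,f\times g)$. The latter has a
pole at $s=1$ exactly when $f=g$. These functions grow polynomially in vertical
strips. By the classical zero-free regions \cite[Chapter 5]{IK}, $1/L_j$ and its
derivative are holomorphic and of polynomial growth in $\re s\ge1$.

\begin{lemma}\label{diag}
Let $H(u,v,s)$ be holomorphic and bounded when the real parts of $u,v,s$ exceed
$-\frac1{100}$, and put
\[
Z(u,v,s)=\frac{L_0(1+2s)L_1(1+u+v)}{L_2(1+u+s)L_3(1+v+s)}H(u,v,s).
\]
For $\re s>-1/\LL$ and $s\neq0$, let
\begin{equation}\label{double}
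T(s)=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}
Z\Big(\frac z\LL,\frac{z'}\LL,s\Big)\widehat w(z)\widehat w(z')\,dz\,dz'.
\end{equation}
Suppose that $\log Q=d\LL+O(1)$, and set
$\mathscr R=\Res_{s=0}\gamma(s)Q^sT(s)/s$.
\begin{enumerate}
\item[(i)] If $L_0$ and $L_1$ are regular at $1$, then
$\mathscr R=Z(0,0,0)+o(1)$.
\item[(ii)] If the four $L_j$ are equal and have a pole at $1$, and if
$H(0,0,0)=1$, then $\mathscr R=\frac12(1+dI)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) we have $\mathscr R=T(0)$. The function $Z(z/\LL,z'/\LL,0)$ is
bounded by a fixed power of $|z|+|z'|$, uniformly in $q$, and it tends to
$Z(0,0,0)$. The claim follows from dominated convergence and from \eqref{inv}
at $t=0$.

In case (ii), let $\rho$ be the residue of $L_0$ at $1$, and write
$Z=L_0(1+2s)Z^\flat$. Then
\[
\Res_{s=0}\frac{\gamma(s)Q^sZ(u,v,s)}{s}
=\frac\rho2\Big((\log Q+c)Z^\flat(u,v,0)+\partial_sZ^\flat(u,v,0)\Big)
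\]
for a constant $c$. Take $u=z/\LL$ and $v=z'/\LL$. Up to fixed powers of
$|z|+|z'|$, the factor $L_0(1+u+v)$ is $O(\LL)$, while $1/L_0(1+u)$ and
$1/L_0(1+v)$ are $O(1/\LL)$. Hence $\LL Z^\flat(u,v,0)$ and
$\partial_sZ^\flat(u,v,0)$ are bounded by a fixed power of $|z|+|z'|$. For fixed
$z,z'$ we have
\[
\LL Z^\flat(u,v,0)\to\frac{zz'}{\rho(z+z')},\qquad
\partial_sZ^\flat(u,v,0)\to\frac1\rho .
\]
By dominated convergence,
\[
\mathscr R\to\frac12+\frac d2\cdot\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}
\frac{zz'}{z+z'}\widehat w(z)\widehat w(z')\,dz\,dz'.
\]
Write $1/(z+z')=\int_0^\infty e^{-t(z+z')}dt$ and differentiate \eqref{inv}. This
shows that the normalized double integral equals $I$.
\end{proof}

\section{Proof of Proposition \ref{prop2}}

In either degree the principal character contributes $o(1)$, so we may work with
$\E^*$.

We begin with primitive characters $\psi,\psi'$. Let $\eta=\psi\overline{\psi'}$,
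viewed as a character (mod $DD'$). It is principal exactly when $\psi=\psi'$.
Insert Lemma \ref{afe}, expand the two mollifiers with variables $a$ and $b$, and
apply \eqref{orth}. The terms with $mn>q^{1+\varepsilon}$ are negligible. The
term $-2/(q-1)$ in \eqref{orth} contributes $O(yq^{-1/2+\varepsilon})$.

What remains are the congruences $ma\equiv\pm nb$ and $Dna\equiv\pm D'mb$
(mod $q$). By the divisor bound and Lemma \ref{off}, with
$K\ll q^{1+\varepsilon}y^2$, the solutions other than $ma=nb$ and $Dna=D'mb$ also
contribute $O(yq^{-1/2+\varepsilon})$. In these two equations, $q\mid mn$ forces
$mn\ge q^2$, so we may drop the condition $(mn,q)=1$. By \eqref{W},
\begin{equation}\label{reduce}
\E X_\psi\overline{X_{\psi'}}=\frac1{2\pi i}\int_{(1)}\gamma(s)Q^s
\big(T_1(s)+\omega T_2(s)\big)\frac{ds}s+o(1),
\end{equation}
where
\begin{align*}
T_1(s)&=\sum_{ma=nb}\frac{\psi(m)\overline{\psi'}(n)\,
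\mu_\psi(a)\overline{\mu_{\psi'}(b)}\,w_aw_b}{(mn)^{1/2+s}\sqrt{ab}},\\
T_2(s)&=\sum_{Dna=D'mb}\frac{\overline\psi(m)\psi'(n)\,
\mu_\psi(a)\overline{\mu_{\psi'}(b)}\,w_aw_b}{(mn)^{1/2+s}\sqrt{ab}}.
\end{align*}

For fixed $a,b$, the solutions of either equation are $(m,n)=(km_0,kn_0)$ with
$k\geq1$, where $m_0n_0\asymp ab/(a,b)^2$. The sum over $k$ is $L(1+2s,\eta)$ or
$L(1+2s,\overline\eta)$. So each $T_j$ continues meromorphically, with at most a
pole at $s=0$. On the line $\re s=-\frac14$,
\[
T_j(s)\ll|s|\sum_{a,b\le y}\frac{(ab)^{1/4}}{[a,b]}\ll|s|\,y^{1/2}\LL^3 .
\]
We move the contour in \eqref{reduce} to this line. The new integral is
$O(q^{-1/4}y^{1/2}\LL^3)=o(1)$, and only the residue at $s=0$ is left.

By \eqref{inv}, each $T_j$ has the form \eqref{double}, with $Z$ equal to the
series $Z_j$ obtained from $T_j$ on replacing $w_aw_b$ by $a^{-u}b^{-v}$. This
holds first for large $\re s$, and then by continuation. The series $Z_j$ are
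Euler products. Comparing the terms of first order at each prime, we find that
\begin{align*}
Z_1&=\frac{L(1+2s,\eta)L(1+u+v,\eta)}{L(1+u+s,\eta)L(1+v+s,\eta)}H_1,\\
Z_2&=\frac{L(1+2s,\overline\eta)L(1+u+v,\eta)}{\zeta(1+u+s)\zeta(1+v+s)}H_2,
\end{align*}
with $H_1,H_2$ as in Lemma \ref{diag}. Since $\mu_\psi$ is the Dirichlet inverse
of $\psi$, every Euler factor of $Z_1$ equals $1$ at $u=v=s=0$. Therefore
$H_1(0,0,0)=1$.

If $\psi\ne\psi'$, Lemma \ref{diag}(i) applies, with $Z_1(0,0,0)=1$ and
$Z_2(0,0,0)=0$. The total is $1+o(1)$. If $\psi=\psi'$, then $\omega=1$, and
interchanging $m$ and $n$ shows that $T_2=T_1$. Lemma \ref{diag}(ii) then gives
$1+I+o(1)$. This settles the case $d=1$.

Now let $f,g$ be Maass forms. If $\vartheta$ is small in terms of $c_1$ and
$c_2$, Lemma \ref{gl2} gives \eqref{reduce} with $Q=q^2$ and $\omega=1$. This
time $T_1$ and $T_2$ are the sums of
\[
\frac{\lambda_f(m)\lambda_g(n)\mu_f(a)\mu_g(b)w_aw_b}{(mn)^{1/2+s}\sqrt{ab}}
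\]
over $ma=nb$ and over $na=mb$, respectively. For fixed $a,b$, the sum over $m,n$
is $L(1+2s,f\times g)$ times a function which is holomorphic and $O(1)$ in
$\re s\ge-\frac1{100}$. Moving the contour to $\re s=-\frac1{100}$ leaves the
residue at $0$ and an error $O(y^2q^{-1/50})=o(1)$.

The associated Euler products are
\begin{align*}
Z_1&=\frac{L(1+2s,f\times g)L(1+u+v,f\times g)}
{L(1+u+s,f\times g)L(1+v+s,f\times g)}H_1,\\
Z_2&=\frac{L(1+2s,f\times g)L(1+u+v,f\times g)}
{L(1+u+s,f\times f)L(1+v+s,g\times g)}H_2 .
\end{align*}
By the Kim--Sarnak bound, the Euler factors of $H_1$ and $H_2$ are
$1+O(p^{-5/4})$ in the region of Lemma \ref{diag}. As before, $H_1(0,0,0)=1$.
If $f\ne g$, part (i) of that lemma gives $1+o(1)$. If $f=g$, then $T_2=T_1$,
and part (ii) gives $1+2I+o(1)$. The proposition is proved.

\section{Completing the Proofs: Averaging over Tuples}

We pass from pairs to $r$-tuples by means of the following lemma. Its variance
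calculation resembles the counting of complete bipartite subgraphs in a
quasi-random graph \cite{CGW}. Our variables are unbounded, so we first truncate
and renormalize them.

\begin{lemma}\label{key}
Let $(X_i)_{i\in S}$, with $|S|=N$, be complex random variables on a finite
probability space. Suppose that $\E|X_i|^2\le\sigma$ for each $i$, and that
\begin{equation}\label{bessel}
\E\Big|\sum_{i\in S}c_i(X_i-1)\Big|^2\le R\sum_{i\in S}|c_i|^2
\end{equation}
for all complex $c_i$. Let $\kappa>\sigma\ge2$. Then, for all $r\ge1$ and
$\beta\ge0$, the proportion of tuples in $S^r$ with
$\Prob(X_{i_1}\cdots X_{i_r}\ne0)\le\beta$ is
\[
\ll_{\sigma,\kappa}\ \kappa^r\Big(\beta+\frac RN\Big).
\]
\end{lemma}
\begin{proof}
Write $\langle\,\cdot\,\rangle$ for the average over $i\in S$, and put
$A=\langle X_i\rangle$. Choose $\kappa_1\in(\sigma,\kappa)$ and
$t\in(0,\frac12]$ with $\kappa_1\le\kappa(1-t)^2$. Consider the event
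\[
\mathscr E=\big\{\langle|X_i|^2\rangle\le\kappa_1\ \text{ and }\ |A-1|\le t\big\},
\qquad p=\Prob(\mathscr E).
\]
By \eqref{bessel} we have $\E|A-1|^2\le R/N$. Markov's inequality now gives
\[
p\ge1-\frac{\sigma}{\kappa_1}-\frac{R}{Nt^2}.
\]
The lemma is trivial unless $R/N$ is small in terms of $\sigma$ and $\kappa$, so
we may assume that $p\gg_{\sigma,\kappa}1$.

Let $Y_i=X_i/A$ on $\mathscr E$ and $Y_i=0$ elsewhere, and put
$U_i=Y_i-\one_{\mathscr E}$. At every point of the probability space,
\begin{equation}\label{point}
\langle U_i\rangle=0,\qquad \langle|Y_i|^2\rangle\le\kappa,\qquad
\langle|U_i|^2\rangle\le\kappa-1 .
\end{equation}
Let $c_0$ be the mean of the numbers $c_i$. On $\mathscr E$ we have
$|A|\ge\frac12$ and
\[
\sum_i c_iU_i=A^{-1}\sum_i(c_i-c_0)(X_i-1).
\]
Hence \eqref{bessel} gives $\E|\sum c_iU_i|^2\le4R\sum|c_i|^2$. By duality, every
random variable $h$ satisfies
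\begin{equation}\label{dual}
\sum_{i\in S}\big|\E\,h\overline{U_i}\big|^2\le4R\,\E|h|^2 .
\end{equation}

Let $F(i_1,\dots,i_r)=\E\,Y_{i_1}\cdots Y_{i_r}$. Since
$\langle Y_i\rangle=\one_{\mathscr E}$, the mean of $F$ over $S^r$ is $p$. To
find its variance, take independent sample points $x,x'$ and set
\[
J=J(x,x')=\big\langle U_i(x)\overline{U_i(x')}\big\rangle .
\]
By \eqref{point}, the average $\langle Y_i(x)\overline{Y_i(x')}\rangle$ equals
$1+J$ on $\mathscr E\times\mathscr E$. Outside that set, both this average and
$J$ vanish. Consequently
\begin{equation}\label{var}
\frac1{N^r}\sum_{S^r}|F-p|^2=\E\big((1+J)^r-1\big).
\end{equation}
Also $|J|\le\kappa-1$, by \eqref{point} and Cauchy's inequality. Since
$\kappa-1\geq1$,
\[
\big|(1+J)^r-1-rJ\big|\le|J|^2\sum_{j\ge2}\binom rj(\kappa-1)^{j-2}
\le\kappa^r|J|^2 .
\]
We apply \eqref{dual}, first with $h=1$ and then with $h=U_j$, to obtain
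\[
\E J=\big\langle|\E U_i|^2\big\rangle\le\frac{4R}N,\qquad
\E|J|^2=\frac1{N^2}\sum_{i,j}\big|\E\,U_j\overline{U_i}\big|^2
\le\frac{4R\kappa}N .
\]
Thus \eqref{var} is $O(\kappa^rR/N)$. By Chebyshev's inequality, $|F|\ge p/2$
for all but a proportion $O(\kappa^rR/N)$ of the tuples.

Suppose finally that $|F|\ge p/2$ and that
$\Prob(X_{i_1}\cdots X_{i_r}\ne0)\le\beta$. Cauchy's inequality gives
\[
\frac{p^2}4\le\beta\,\E|Y_{i_1}\cdots Y_{i_r}|^2 .
\]
By \eqref{point}, the mean of the last expectation over $S^r$ is at most
$\kappa^r$. So these tuples form a proportion at most $4\beta\kappa^r/p^2$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Given $\kappa>3$, choose $\delta$ near $0$, $\vartheta$ near $\frac12$, and then
$w$ and $\sigma$ so that $1+I<\sigma<\kappa$. These choices do not depend on $S$.
By Propositions \ref{prop1} and \ref{prop2}, the Gram matrix of the variables
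$X_\psi-1$, $\psi\in S$, tends to $I$ times the identity. Also
$\E|X_\psi|^2\to1+I$. For large $q$, Lemma \ref{key} therefore applies with
$R=\sigma$. Since $X_\psi(\chi)\ne0$ implies $L(\half,\chi\psi)\ne0$, we obtain
\eqref{main}.

There are only finitely many tuples in $S^r$. Hence, for large $q$, every one of
them which is not compatible has $\Delta_q\le1/N$. Taking $\beta=1/N$ in
\eqref{main} gives the last assertion of Theorem \ref{th1}.

For Maass forms we fix one admissible weight $w$, and we argue in the same way
with $R=\sigma=2+2I$ and $\kappa=\sigma+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $q$ run through a sequence on which $\Prob(B_q)\to\beta$. Take $N$
characters, or $N$ Maass forms, with the stated property, and let $A$ be the mean
of the corresponding $X_\pi$. Each $\one_{B_q}X_\pi$ has bounded mean square and
is supported on a set of probability $o(1)$. Hence $\E\one_{B_q}A\to0$. The two
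propositions give $\E A\to1$ and $\E|A-1|^2\to dI/N$. Therefore
\[
\E(\one_{B_q}-\beta)(A-1)\to-\beta,
\]
and Cauchy's inequality yields $\beta^2\le\beta(1-\beta)dI/N$. This says that
$N\le dI(1-\beta)/\beta$. When $d=1$ we may take $I$ arbitrarily close to $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first assertion, apply Theorem \ref{th3} to the sets $B_q$ of common
non-vanishing twists of the given tuple.

For the second, let $\psi_1$ be the trivial character, which is compatible by
\cite{IS}. Suppose that a compatible tuple $(\psi_1,\dots,\psi_k)$ has been
chosen. Infinitely many primitive $\chi$ of prime conductor satisfy
$L(\half,\chi\psi_j)\ne0$ for all $j\le k$. By the first assertion, we may choose
one of them, of a new conductor, for which
$(\psi_1,\dots,\psi_k,\overline\chi)$ is compatible. Put
$\psi_{k+1}=\overline\chi$ and continue. This gives the claim for $i<j$, and
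complex conjugation gives it for $i>j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $X$ be the mollified value attached to the trivial character. Take
$\delta=\frac13$, and choose $\vartheta<\frac12$ and $w$ so that $I<6.2$. We apply
Lemma \ref{key} with $S=\G_q$ to the variables $\chi\mapsto X(\chi\psi)$,
$\psi\in\G_q$. They all have the same distribution. By Proposition \ref{prop2}
we may take $\sigma=7.2$ for large $q$.

Expand $X(\chi)-1=\sum_{1\le\ell<q/2}b_\ell\chi(\ell)$. For $\ell\le q^{1/3}$,
the divisor sum in \eqref{coef} equals $\one_{\ell=1}$. Hence
$b_\ell\ll q^{-1/6+\varepsilon}$ for every $\ell$. Two applications of Parseval's
identity give
\begin{align*}
\E\Big|\sum_\psi c_\psi\big(X(\chi\psi)-1\big)\Big|^2
&=\sum_{\ell}|b_\ell|^2\Big|\sum_\psi c_\psi\psi(\ell)\Big|^2\\
&\ll q^{-1/3+2\varepsilon}|\G_q|\sum_\psi|c_\psi|^2 .
\end{align*}
Thus \eqref{bessel} holds with $R/N\ll q^{-1/3+2\varepsilon}$. We take
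$\kappa=7.3$ and $\beta=q^{-1/3}$. Since $\frac16\log7.3<0.33132$, the proportion
of exceptional tuples is
\[
\ll q^{0.33132-1/3+2\varepsilon}\ll q^{-1/500}
\]
when $\varepsilon$ is small enough.
\end{proof}

\end{document}
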